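# An all-or-nothing law for test measures of Haar null sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dodos proved that the test measures of an analytic Haar null set $A$ form a meager or a comeager set. We strengthen the first alternative: for any prescribed countable dense set $D$, the generic probability measure is then concentrated on a single translate of $AD$. In locally compact groups we decide which alternative holds: the test measures are comeager exactly when $A$ is covered by an $F_\sigma$ null set. We show that this criterion characterizes local compactness among all Polish groups. Finally, the dichotomy for coanalytic sets is independent of ZFC.

## 1. Known results and new results

Let $G$ be a Polish group, and let $P(G)$ be the Polish space of Borel probability measures on $G$. "Generic" refers to Baire category. For universally measurable $A\subseteq G$ put
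$$T(A)=\{\mu\in P(G):\mu(gAh)=0\ \ \forall g,h\in G\},\qquad T_l(A)=\{\mu\in P(G):\mu(gA)=0\ \ \forall g\in G\}.$$
The set $A$ is *Haar null* if $T(A)\ne\emptyset$, and *generically Haar null* if $T(A)$ is comeager.

### Previous results

The best previous results that I know of are due to Dodos. See [EN] for a survey and [BGJS] for later work in abelian groups.

* For analytic $A$, each of $T(A)$ and $T_l(A)$ is meager or comeager. This is [D2, Theorem A] for abelian groups, and the general case is noted in [D3]. Under $\mathrm{MA}+\neg\mathrm{CH}$, Theorem A also holds for coanalytic sets [D2, Remark 2].
* In abelian groups, analytic generically Haar null sets are meager [D1]. In the other direction, $T_l(A)$ is comeager if $A^{-1}A$ is meager [D3], or if $G$ is locally compact and $A$ is covered by an $F_\sigma$ null set [D1, D3].
* An *abelian* Polish group is locally compact if and only if all its closed Haar null sets are generically Haar null [D2, Theorem C]. The proof rests on Solecki's complexity theorem [S2] for groups with a two-sided invariant metric.

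### New results

**Theorem 1.** *Let $G$ be a Polish group, $A\subseteq G$ analytic, and $D\subseteq G$ countable and dense. Exactly one of the following holds.*

1. *For generic $\mu\in P(G)$, we have $\mu(gA)=0$ for every $g\in G$.*
2. *For generic $\mu\in P(G)$, there is $g\in G$ with $\mu(gAD)=1$.*

*The same holds for two-sided translates, with $gAh$ in (1) and $gAhD$ in (2).*

When the test measures are meager, Dodos's dichotomy says that the generic measure gives some translate of $A$ positive mass. Theorem 1 captures all the mass with one translation parameter. In particular, if $A$ is invariant under right multiplication by a dense subgroup, then $\max_g\mu(gA)$ is generically $0$ or generically $1$. The set $D$ cannot be omitted, because the generic measure has full support and $A$ may be nowhere dense.

**Theorem 2.** *Let $G$ be a locally compact Polish group and $A\subseteq G$ analytic. If $A$ is contained in an $F_\sigma$ set of Haar measure zero, then $T(A)$ and $T_l(A)$ are comeager. Otherwise both are meager.*

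The first assertion is essentially Dodos's. The second is the new part, and it makes his sufficient condition a characterization. For example, for every analytic $A\subseteq\mathbb R$, either $A$ is covered by countably many closed null sets, or the generic measure is concentrated on a translate of $A+\mathbb Q$.

**Theorem 3.** *Every Polish group that is not locally compact contains a closed set $F$ such that $T(F)\neq\emptyset$ and $T_l(F)$ is meager. Hence an arbitrary Polish group is locally compact if and only if all its closed Haar null sets are generically Haar null.*

This removes commutativity from Theorem C, and no two-sided invariant metric is needed. It also shows that the criterion of Theorem 2 holds only in locally compact groups.

**Theorem 4.** *Suppose there is a $\mathbf\Sigma^1_2$ nonprincipal ultrafilter on $\omega$, as there is under $V=L$. Then there is a coanalytic Haar null set $A\subseteq\mathbb Z^\omega$ such that $T(A)$ is neither meager nor comeager.*

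Together with [D2, Remark 2], this shows that Theorem A for coanalytic sets is independent of ZFC.

## 2. Preliminaries

For a Polish space $X$, let $M(X)$ be the Polish space of finite positive Borel measures with the weak topology. Put $M^*(X)=M(X)\setminus\{0\}$ and $\|\mu\|=\mu(X)$. Finitely supported measures are dense in $M(X)$, and the order relation on $M(X)$ is closed.

Since $M^*(X)\cong(0,\infty)\times P(X)$, a subset of $M^*(X)$ that is invariant under positive scalars is meager, or comeager, exactly when its intersection with $P(X)$ is.

We use the following standard facts from [K].

* Analytic sets are universally measurable and have the Baire property.
* An analytic relation has a $\sigma(\mathbf\Sigma^1_1)$-measurable uniformization (18.1).
* A Baire measurable map between Polish spaces has a continuous restriction to some dense $G_\delta$ set (8.38).
* If $E\subseteq Z\times X$ is analytic, then so is $\{(\mu,z,r):\mu(E_z)>r\}$ (29.26).
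* A set is comeager if the second player in the Banach–Mazur game can force the intersection of the moves to lie in it (8.33).

**Lemma 5.** *Let $f:Y\to Z$ be a continuous map between Polish spaces, with dense image. Suppose that $f(V)$ is somewhere dense for every nonempty open $V\subseteq Y$. Then $f(Y)$ is comeager.*

*Proof.* Preimages of closed nowhere dense sets are nowhere dense, so preimages of meager sets are meager. If $O\subseteq Z$ is nonempty and open, then $f^{-1}(O\cap f(Y))$ is nonempty and open. Hence $O\cap f(Y)$ is nonmeager. Since $f(Y)$ has the Baire property, it is comeager. ∎

The next lemma is a form of Eifler's open mapping theorem [E]; compare [D2, Proposition 2].

**Lemma 6.** *If $\mu_n\to\mu=\sigma_1+\dots+\sigma_k$ in $M(X)$, then there are decompositions $\mu_n=\sigma_{1,n}+\dots+\sigma_{k,n}$ in $M(X)$ with $\sigma_{i,n}\to\sigma_i$ for each $i$.*

*Proof.* The vector of densities $(d\sigma_i/d\mu)_i$ takes values in the standard simplex, which is a Lipschitz retract of $\mathbb R^k$. It is therefore the $L^1(\mu)$-limit of continuous simplex-valued maps $(\varphi_i^m)_i$. We have $\varphi_i^m\mu_n\to\varphi_i^m\mu$ as $n\to\infty$, and $\varphi_i^m\mu\to\sigma_i$ as $m\to\infty$. Take $\sigma_{i,n}=\varphi_i^{m(n)}\mu_n$, where $m(n)\to\infty$ sufficiently slowly. ∎

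## 3. The all-or-nothing law

We prove a more general statement that involves no group.

**Theorem 7.** *Let $X,Z$ be Polish spaces and $E\subseteq Z\times X$ analytic. Let $\Gamma$ be a countable set of homeomorphisms of $X$ such that $\{\gamma x:\gamma\in\Gamma\}$ is dense for every $x\in X$. Then either the generic $\mu\in P(X)$ vanishes on every section $E_z$, or for generic $\mu\in P(X)$ there is $z$ with $\mu(\bigcup_{\gamma\in\Gamma}\gamma E_z)=1$.*

*Proof.* Suppose the first alternative fails. Then the analytic set
$$S=\{\mu\in M^*(X):\mu(E_z)>0\text{ for some }z\}$$
is nonmeager.

**Step 1: a continuous selection.** Choose a nonempty open $O\subseteq M^*(X)$ and a dense $G_\delta$ subset $Y$ of $O$ contained in $S$. By uniformization, after shrinking $Y$ to a dense $G_\delta$ subset, there is a continuous map $z:Y\to Z$ with $\mu(E_{z(\mu)})>0$. Put
$$\sigma_\mu=\mu|_{E_{z(\mu)}},\qquad \tau_\mu=\mu-\sigma_\mu .$$
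For open $U\subseteq X$, the sets $\{\mu\in Y:\sigma_\mu(U)>r\}$ are analytic. Hence $\mu\mapsto\sigma_\mu$ is Baire measurable. Shrinking $Y$ again, we may assume that $\sigma_\mu$ and $\tau_\mu$ depend continuously on $\mu\in Y$. Note that $\sigma_\mu\neq0$ and $\sigma_\mu\perp\tau_\mu$.

**Step 2: a space of rearrangements.** Give $J=\Gamma\times\{1,2,\dots\}$ the discrete topology. For $j=(\gamma,k)$ write $\gamma_j=\gamma$ and $c_j=1/k$. For $\Lambda\in M(J\times X)$ with slices $\Lambda_j\in M(X)$, define
$$L\Lambda=\sum_jc_j\Lambda_j,\qquad R\Lambda=\sum_j(\gamma_j)_*\Lambda_j .$$
Both maps are continuous, and $\|R\Lambda\|=\|\Lambda\|$. The set
$$\mathcal Y=\{(\mu,\Lambda)\in Y\times M^*(J\times X):L\Lambda\le\sigma_\mu\}$$
is closed in the product, hence Polish.

Define $f:\mathcal Y\to M^*(X)$ by $f(\mu,\Lambda)=R\Lambda$. This measure is concentrated on $\bigcup_\gamma\gamma E_{z(\mu)}$. It therefore suffices to verify the hypotheses of Lemma 5 for $f$.

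**Step 3: the image is dense.** We prove the following stronger statement.

$(*)$ *For every $\sigma\in M^*(X)$, the set $\{R\Delta:\Delta\in M(J\times X),\ L\Delta\le\sigma\}$ is dense in $M(X)$.*

It suffices to approximate a finite sum $\kappa=\sum_i a_i\delta_{x_i}$. Fix $x\in\operatorname{supp}\sigma$, and choose $\gamma^i\in\Gamma$ with $\gamma^ix$ close to $x_i$. For a small neighborhood $U$ of $x$, put $\theta=\sigma|_U/\sigma(U)$. Then $\sum_ia_i(\gamma^i)_*\theta$ is close to $\kappa$. This measure equals $R\Delta$ for $\Delta=\sum_ia_i\,\delta_{(\gamma^i,k)}\times\theta$, and $L\Delta\le\sigma$ as soon as $k\ge\|\kappa\|/\sigma(U)$.

**Step 4: open sets have somewhere dense images.** Let $\mathcal V\subseteq\mathcal Y$ be nonempty and open, and let $C$ be the closure of $f(\mathcal V)$ in $M(X)$. By truncation, $\mathcal V$ contains a point $(\mu,\Lambda)$ such that $\Lambda$ is concentrated on $J_0\times X$ for a finite set $J_0$. We claim that $R\Lambda$ is an interior point of $C$.

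Suppose instead that $\lambda_n\to R\Lambda$ with $\lambda_n\notin C$. Apply Lemma 6 to $R\Lambda=\sum_{j\in J_0}(\gamma_j)_*\Lambda_j$, and pull the pieces back by the maps $\gamma_j$. This gives measures $\Lambda^n\to\Lambda$ on $J_0\times X$ with $R\Lambda^n=\lambda_n$. The positive measures
$$\nu_n=\sum_{j\in J_0}c_j\Lambda_j^n+(\mu-L\Lambda)$$
converge to $\mu$. For large $n$ they lie in $O$, so each is the limit of a sequence in $Y$.

Apply Lemma 6 to that sequence and the displayed decomposition, and take a sufficiently late term. Since the complement of $C$ is open, we obtain $\mu_n\in Y$ and $\Theta^n\in M(J_0\times X)$ such that
$$\mu_n\to\mu,\qquad\Theta^n\to\Lambda,\qquad L\Theta^n\le\mu_n,\qquad R\Theta^n\notin C .$$

Write $E^n=E_{z(\mu_n)}$. We show that $L\Theta^n(X\setminus E^n)\to0$. Let $\varepsilon>0$. Since $\sigma_\mu\perp\tau_\mu$, there is a continuous $\varphi:X\to[0,1]$ with
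$$\int\varphi\,d\sigma_\mu+\int(1-\varphi)\,d\tau_\mu<\varepsilon.$$
The restriction of $L\Theta^n$ to $X\setminus E^n$ is dominated by both $L\Theta^n$ and $\tau_{\mu_n}$. Hence
$$L\Theta^n(X\setminus E^n)\le\int\varphi\,d(L\Theta^n)+\int(1-\varphi)\,d\tau_{\mu_n}.$$
The right side is eventually less than $\varepsilon$, because $L\Theta^n\to L\Lambda\le\sigma_\mu$ and $\tau_{\mu_n}\to\tau_\mu$.

Put $\Xi^n=(1-1/n)\,\Theta^n|_{J_0\times E^n}$. Since $\min_{j\in J_0}c_j>0$, we have
$$\|\Theta^n-\Xi^n\|\to0,\qquad L\Xi^n\le(1-1/n)\sigma_{\mu_n}.$$
Now use $(*)$ to approximate $R(\Theta^n-\Xi^n)$. As $R\Theta^n\notin C$, we can find $\Delta^n$ with
$$L\Delta^n\le\sigma_{\mu_n}/n,\qquad R(\Xi^n+\Delta^n)\notin C,\qquad\|\Delta^n\|\le\|\Theta^n-\Xi^n\|+1/n .$$
The points $(\mu_n,\Xi^n+\Delta^n)$ converge to $(\mu,\Lambda)$ and eventually lie in $\mathcal Y$. So they eventually lie in $\mathcal V$, although their images are outside $C$. This contradiction completes the proof. ∎

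*Proof of Theorem 1.* Apply Theorem 7 with $\Gamma=\{x\mapsto xd:d\in D\}$, and with $E_g=gA$ or $E_{(g,h)}=gAh$.

To see that the alternatives are exclusive, note that each right translation induces a homeomorphism of $P(G)$. So if (1) holds, the generic $\mu$ satisfies $\mu(gAd)=0$ for all $g\in G$ and $d\in D$, and (2) fails. The two-sided case is identical. ∎

## 4. Locally compact groups: proof of Theorem 2

Let $m$ be a left Haar measure. Let $\mathcal E$ be the $\sigma$-ideal generated by the closed $m$-null sets.

### The case $A\in\mathcal E$

Let $K,K'\subseteq G$ be compact with $m(K)=0$, and let $\varepsilon>0$. The set
$$\{\mu\in P(G):\mu(gKh)\ge\varepsilon\text{ for some }g,h\in K'\}$$
is closed, by compactness of $K'$ and the portmanteau theorem. It misses the dense set of absolutely continuous measures, so it is nowhere dense. Since $G$ is $\sigma$-compact, countably many such sets cover $P(G)\setminus T(A)$. Thus $T(A)$ is comeager, and so is $T_l(A)\supseteq T(A)$.

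### The case $A\notin\mathcal E$

We begin with a standard kernel argument, used for example in [BGJS, §3]. Write $A$ as the image of a Polish space under a continuous map $\pi$. Delete from that space all open sets whose images belong to $\mathcal E$. By the Lindelöf property, the deleted part has image in $\mathcal E$. What remains is a nonempty Polish space $Z$ such that
$$m\big(\overline{\pi(V)}\big)>0\quad\text{for every nonempty open }V\subseteq Z .$$

Consider the continuous map
$$f:G\times M^*(Z)\times M(G)\to M^*(G),\qquad f(g,\sigma,\nu)=(g\pi)_*\sigma+\nu .$$
Every measure in its image gives positive mass to a left translate of $A$. The image is dense, since $\nu$ is arbitrary and $\|\sigma\|$ can be small. By Lemma 5, to prove that $T_l(A)$ is meager it suffices to show that $f(\mathcal V)$ is somewhere dense for every nonempty open $\mathcal V$.

Choose a point $(g_0,\sum_{i=1}^ka_i\delta_{z_i},\nu_0)\in\mathcal V$ with all $a_i>0$. There are $\varepsilon>0$ and open neighborhoods $W_0\ni1$, $V_i\ni z_i$ and $\mathcal N\ni\nu_0$ such that
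$$\Big(wg_0,\ \sum_i\sigma_i,\ \nu+\kappa\Big)\in\mathcal V\tag{1}$$
whenever $w\in W_0$, $\nu\in\mathcal N$, $\|\kappa\|<\varepsilon$, and each $\sigma_i$ is concentrated on $V_i$ with $\big|\|\sigma_i\|-a_i\big|<2\varepsilon$.

Choose compact sets $K_i\subseteq\overline{g_0\pi(V_i)}$ of positive Haar measure. For a compact neighborhood $W\subseteq W_0$ of $1$, define
$$u_i(x)=\frac{m\{w\in W:x\in wK_i\}}{m(W)}=\frac{m(W\cap xK_i^{-1})}{m(W)} .$$
Left translation is continuous in $L^1(m)$. Hence $u_i:G\to[0,1]$ is continuous, and
$$\|u_i-1_{K_i}\|_{L^1(m)}\le\sup_{w\in W}m(wK_i\triangle K_i)$$
tends to $0$ as $W$ shrinks. We can therefore fix $W$ and points $x_i\in K_i$ with
$$\sum_ia_i(1-u_i(x_i))<\varepsilon .$$

We claim that $\lambda=\sum_ia_i\delta_{x_i}+\nu_0$ is an interior point of $\overline{f(\mathcal V)}$. Let $\lambda_n\to\lambda$. By Lemma 6, write $\lambda_n=\sum_i\lambda_{i,n}+\nu_n$ with $\lambda_{i,n}\to a_i\delta_{x_i}$ and $\nu_n\to\nu_0$. For all large $n$ we have $\nu_n\in\mathcal N$ and $\big|\|\lambda_{i,n}\|-a_i\big|<\varepsilon$. By Fubini's theorem and the continuity of $u_i$, for all large $n$ we also have
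$$\frac1{m(W)}\int_W\sum_i\lambda_{i,n}(G\setminus wK_i)\,dm(w)=\sum_i\int(1-u_i)\,d\lambda_{i,n}<\varepsilon .$$

Fix such an $n$. Choose $w\in W$ for which $\kappa=\sum_i\lambda_{i,n}|_{G\setminus wK_i}$ has mass less than $\varepsilon$. The measure $\lambda_{i,n}|_{wK_i}$ has mass within $2\varepsilon$ of $a_i$, and it is concentrated on $\overline{wg_0\pi(V_i)}$. It is thus a limit of measures $(wg_0\pi)_*\sigma_i$ of the same mass, with $\sigma_i$ finitely supported in $V_i$. By (1), $\lambda_n\in\overline{f(\mathcal V)}$. This proves the claim.

Hence $T_l(A)$ is meager, and so is $T(A)$. ∎

**Example.** *There is a nowhere dense null $G_\delta$ set $B\subseteq\mathbb R$ such that $B-B$ has empty interior and $T(B)$ is meager.* So in Dodos's theorem [D3], the hypothesis that $A^{-1}A$ is meager cannot be weakened to its having empty interior.

Take a nonempty compact nowhere dense set $K$ whose nonempty relatively open subsets all have positive measure. Let $K_0\subseteq K$ be countable and dense. Choose a countable dense $S\subseteq\mathbb R$ disjoint from the meager set $K_0-K$. Let $B$ be the intersection of $K\setminus(K+S)$ with a null $G_\delta$ set containing $K_0$. Then $B-B$ misses $S$. Moreover $B$ is a dense $G_\delta$ in $K$, while closed null sets are nowhere dense in $K$. So $B\notin\mathcal E$, and Theorem 2 applies.

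## 5. Arbitrary Polish groups: proof of Theorem 3

The last sentence of Theorem 3 follows from the first and Theorem 2. So assume that $G$ is not locally compact. In particular, $G$ has no isolated points.

The use of small, separated translations below goes back to Solecki [S1] and Matoušková–Zelený [MZ]. Infinite convolutions as test measures go back to Christensen [C]. Conjugation can distort distances badly, so we control two-sided translates through progressions $x,xv,xv^2$, which every two-sided translation preserves.

Fix a compatible left-invariant metric $d$ and put $|v|=d(v,1)$. The compatible metric $\rho(x,y)=d(x,y)+d(x^{-1},y^{-1})$ is complete [BK, §1.2]. No nonempty open set is $d$-totally bounded. Otherwise some symmetric neighborhood of $1$ would be $\rho$-totally bounded, hence relatively compact. This gives:

$(**)$ *If $W\subseteq G$ is nonempty and open and $Q\subseteq G$ is finite, there are $h_0,h_1,\ldots\in W$ with $\inf\{d(h_nq,h_mq):n\ne m,\ q\in Q\}>0$.*

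Indeed, choose the $h_n$ so that all $h_m^{-1}h_n$ with $m\ne n$ avoid some neighborhood $V$ of $1$. Then $(h_mq)^{-1}h_nq$ avoids the neighborhood $q^{-1}Vq$.

### Step 1: the test measure

Choose $x_n\ne1$ recursively, tending to $1$ so fast that
$$p(e)=\lim_nx_0^{e_0}x_1^{e_1}\cdots x_n^{e_n}$$
converges $\rho$-uniformly for $e\in\{0,1,2\}^\omega$. Then $p$ is continuous. Let $\lambda$ be the uniform product measure on $\{0,1,2\}^\omega$. Our test measure will be $p_*\lambda$.

We also define a closed set $N\subseteq G$. Let $I=\{v:v^2=1\}$. If $I$ is nowhere dense, put $N=G$.

Otherwise $aV\subseteq I$ for some $a\in I$ and some neighborhood $V$ of $1$. Conjugation by $a$ then inverts every element of $V$, so elements sufficiently near $1$ commute. Thus $G$ has an open abelian subgroup $H$. Write $G=\bigcup_{j\in\omega}Hb_j$. In this case we additionally require that $x_n\in H$ and $|b_j^{-1}x_nb_j|<2^{-n}$ for $j\le n$, and we put
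$$N=\{1\}\cup\{b_j^{-1}x_nb_j:j\le n\}.$$
This set is countable and compact.

In both cases $N\cap I$ is nowhere dense. The set
$$\mathcal R=\{(x,xv,xv^2):x\in G,\ v\in N\}$$
is closed in $G^3$ and invariant under simultaneous left translation.

For fixed $g,h\in G$, put
$$\Phi(e)=gp(e)h,\qquad t_n(e)=x_{n+1}^{e_{n+1}}x_{n+2}^{e_{n+2}}\cdots,\qquad v_n(e)=(t_n(e)h)^{-1}x_n\,t_n(e)h .$$
These maps have the following properties.

* **(P1)** Increasing $e_n$ from $0$ to $1$, or from $1$ to $2$, multiplies $\Phi(e)$ on the right by $v_n(e)$. The function $v_n$ is continuous, never equals $1$, and depends only on the coordinates after $n$.
* **(P2)** $v_n\to1$ uniformly, and $v_n$ takes values in $N$ for all large $n$.

The uniform convergence holds because all tails $t_n(e)$ lie in the compact range of $p$. In the case with the subgroup $H$, if $h\in Hb_j$ then $v_n(e)=b_j^{-1}x_nb_j$, which lies in $N$ for $n\ge j$.

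### Step 2: the closed set

Fix a countable base of $G$. Enumerate $\omega^{<\omega}$ in order type $\omega$, with each node after its proper initial segments. We treat the nodes in this order.

The input at a node $s$ is a nonempty open set $W_s$ and a nonempty finite list $(B_{s,i})_i$ of pairwise disjoint nonempty open sets. At the root, $W_\emptyset=G$ and the list consists of $G$ alone.

Choose $q_i\in B_{s,i}$ so that $(q_i,q_j,q_l)\notin\mathcal R$ whenever $j\notin\{i,l\}$. This is possible because each condition excludes a closed nowhere dense set of tuples. Indeed, if $i\ne l$, membership in $\mathcal R$ determines $q_l$ from $q_i,q_j$. If $i=l$, it forces $q_i^{-1}q_j\in N\cap I$.

Choose $w\in W_s$. Let $C_{s,i}$ be the closed $d$-ball with center $wq_i$ and radius $r_s$. We call these the *balls of $s$*. Take $r_s>0$ so small that:

* **(T1)** $C_{s,i}\subseteq W_sB_{s,i}$, and distinct balls of $s$ are at distance greater than $2r_s$;
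* **(T2)** $\mathcal R\cap(C_{s,i}\times C_{s,j}\times C_{s,l})=\emptyset$ whenever $j\notin\{i,l\}$;
* **(T3)** $2r_s<\delta_t$ for every previously treated node $t$.

By $(**)$, choose $h_n\in W_s$ and $0<\delta_s<r_s/6$ such that, for all $i$ and all $n\ne m$,
$$d(h_nq_i,wq_i)<r_s/2,\qquad d(h_nq_i,h_mq_i)\ge5\delta_s .$$
Let $O_{s,n,i}$ be the open ball with center $h_nq_i$ and radius $\delta_s$. Then:

* **(T4)** the $2\delta_s$-neighborhood of $O_{s,n,i}$ lies in $C_{s,i}$, and $d(O_{s,n,i},O_{s,m,i})\ge3\delta_s$ for $n\ne m$.

Put $U_{s,i}=\{x\in B_{s,i}:d(x,q_i)<\delta_s/2\}$ and $U_s=\bigcup_iU_{s,i}$.

It remains to specify the inputs of the children of $s$. Let $W_{s^\frown n}$ be an open neighborhood of $h_n$, with closure in $W_s$ and $\rho$-diameter less than $2^{-\operatorname{length}(s)}$, such that $d(hq_i,h_nq_i)<\delta_s/2$ for all $h\in W_{s^\frown n}$ and all $i$. By left invariance of $d$,
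$$W_{s^\frown n}U_{s,i}\subseteq O_{s,n,i}.\tag{2}$$
As $n$ varies, let $(B_{s^\frown n,j})_j$ run through all nonempty finite lists of pairwise disjoint nonempty basic open sets, each contained in some $U_{s,i}$. This completes the recursion.

If $B_{s^\frown n,j}\subseteq U_{s,i}$, then (T1), (2) and (T4) give
$$C_{s^\frown n,j}\subseteq O_{s,n,i}\subseteq C_{s,i}.$$
By induction, using (T1) and (T4), the balls at each level of the tree form a disjoint, locally finite family. Therefore
$$F=\bigcap_k\ \bigcup_{s\in\omega^k}\bigcup_iC_{s,i}$$
is closed. By (T3), the intervals $[\delta_s,2r_s]$ are pairwise disjoint, and $r_s\to0$ along the enumeration.

### Step 3: $F$ is Haar null

**Claim.** *If $x,xv,xv^2\in F$ and $v\in N\setminus\{1\}$, then there is a node $s$ such that $|v|\in[\delta_s,2r_s]$ and $x$ lies in a ball of $s$.*

Put $y=xv$ and $z=xv^2$, so that $d(x,y)=d(y,z)=|v|$. Let $C_{s,i}$ be the deepest ball containing both $x$ and $y$. Then $|v|\le2r_s$. At the next level, $x\in C_{s^\frown n,j}$ and $y\in C_{s^\frown m,l}$ lie in distinct balls. If $n\ne m$, then (T4) gives $|v|\ge\delta_s$, as required.

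Suppose $n=m$, and put $t=s^\frown n$. Then $2r_t<|v|<2\delta_s$. By (T4), the point $z$ lies in $C_{s,i}$ and in no $O_{s,n',i}$ with $n'\ne n$. As $z\in F$, it must lie in a ball of $t$. That ball does not contain $y$, since $d(y,z)>2r_t$. Thus $(x,y,z)\in\mathcal R$ contradicts (T2) at $t$. The claim is proved.

Now fix $g,h\in G$, and suppose that $\Omega=\{e:\Phi(e)\in F\}$ has positive $\lambda$-measure. For a Borel set $S\subseteq\{0,1,2\}^\omega$, let $S^{[n]}$ consist of those $e$ for which all three choices of the $n$th coordinate give points of $S$. Approximating $S$ by clopen sets shows that $\lambda(S^{[n]})\to\lambda(S)$.

Fix $k$ such that $\lambda(\Omega^{[k]})>0$ and $v_k$ takes values in $N$. Put $c=\min_e|v_k(e)|>0$. Only finitely many nodes satisfy $2r_s\ge c$. By (P2), we can choose $n>k$ such that:

* $(\Omega^{[k]})^{[n]}\ne\emptyset$;
* $v_n$ takes values in $N$;
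* $\max_e|v_n(e)|<\delta_s$ for every $s$ with $2r_s\ge c$.

Take $e\in(\Omega^{[k]})^{[n]}$ with $e_k=e_n=0$. Put $u=v_k(e)$, $v=v_n(e)$ and $y_a=\Phi(e)u^a$. By (P1), all nine points $y_av^b$ with $a,b\in\{0,1,2\}$ belong to $F$.

Apply the claim to the three progressions $y_a,y_av,y_av^2$. The number $|v|$ determines the node, so $y_0,y_1,y_2$ lie in balls of one node $s$. By the choice of $n$, we have $2r_s<c\le|u|$. Hence the ball containing $y_1$ contains neither $y_0$ nor $y_2$. But $(y_0,y_1,y_2)\in\mathcal R$, contradicting (T2).

Thus $p_*\lambda(g^{-1}Fh^{-1})=0$ for all $g,h$. That is, $p_*\lambda\in T(F)$.

### Step 4: $T_l(F)$ is meager

We describe a strategy for the second player in the Banach–Mazur game on $P(G)$. The first move contains a measure with $\mu(U_\emptyset)>\eta$ for some $\eta>0$. The second player intersects that move with the open set $\{\mu:\mu(U_\emptyset)>\eta\}$.

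Suppose the current node is $s$, and the first player plays $\mathcal O\subseteq\{\mu:\mu(U_s)>\eta\}$. Choose a finitely supported measure in $\mathcal O$. Around its atoms in $U_s$, choose disjoint basic neighborhoods, each inside some $U_{s,i}$. Take them so small that moving these atoms arbitrarily within their neighborhoods keeps the measure in $\mathcal O$.

These neighborhoods form the list $(B_{t,j})_j$ of some child $t$ of $s$. Moving the atoms into the sets $U_{t,j}$ shows that the open set $\mathcal O\cap\{\mu:\mu(U_t)>\eta\}$ is nonempty. The second player plays it, and $t$ becomes the current node.

A run of the game determines a branch $b\in\omega^\omega$. The sets $U_{b|k}$ decrease, so any $\mu$ in the intersection of the moves satisfies $\mu(\bigcap_kU_{b|k})\ge\eta$. By completeness of $\rho$, there is $g\in\bigcap_kW_{b|k}$. By (2), $g\bigcap_kU_{b|k}\subseteq F$. Hence $\mu(g^{-1}F)\ge\eta$, so $\mu\notin T_l(F)$. It follows that $T_l(F)$ is meager. ∎

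## 6. Coanalytic sets: proof of Theorem 4

For $\mu\in P(\mathbb Z^\omega)$, let $\mu_{(n)}\in P(\mathbb Z)$ denote its $n$th marginal.

**Lemma 8.** *Let $\mathcal U$ be an ultrafilter on $\omega$, and let $Q_n\subseteq P(\mathbb Z)$ be nonempty open sets. Then the set of $\mu$ such that $\{n:\mu_{(n)}\in Q_n\}\in\mathcal U$ is nonmeager.*

*Proof.* Call a subset of $P(\mathbb Z^\omega)$ *$k$-open* if it is the preimage of an open subset of $P(\mathbb Z^k)$ under the marginal map. As $k$ varies, these sets form a base. Fix a complete compatible metric and decreasing dense open sets $\mathcal O_j$.

We build nonempty $k_j$-open sets $\mathcal V_j^0,\mathcal V_j^1$, starting with the whole space and $k_0=0$. At step $j$, let $i\in\{0,1\}$ have the parity of $j$. Choose $k_{j+1}>k_j$ and a nonempty $k_{j+1}$-open set $\mathcal V_{j+1}^i$, of diameter less than $2^{-j}$, whose closure lies in $\mathcal V_j^i\cap\mathcal O_j$. Put
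$$\mathcal V_{j+1}^{1-i}=\mathcal V_j^{1-i}\cap\{\mu:\mu_{(n)}\in Q_n\text{ for }k_j\le n<k_{j+1}\}.$$
This set is $k_{j+1}$-open, and taking products of measures shows that it is nonempty.

For $i=0,1$ we obtain $\mu^i\in\bigcap_j\mathcal V_j^i\subseteq\bigcap_j\mathcal O_j$. The two sets $\{n:\mu^i_{(n)}\in Q_n\}$ cover $\omega$, so one of them belongs to $\mathcal U$. Thus the set in the statement meets every dense $G_\delta$ set. ∎

Let $\mathcal U\subseteq2^\omega$ be a $\mathbf\Sigma^1_2$ nonprincipal ultrafilter. Write it as the first projection of a coanalytic set $C\subseteq2^\omega\times2^\omega$.

For $x\in\mathbb Z^\omega$ put $a(x)=\{n:x_n\in\{0,1\}\}$. When $a(x)$ is infinite, let $y(x)\in2^\omega$ list the values $x_n$ for $n\in a(x)$, in order. The set
$$A=\{x:a(x)\text{ is infinite and }(a(x),y(x))\in C\}$$
is coanalytic.

**$T(A)$ is nonmeager.** Let $Q_n$ be the set of measures on $\mathbb Z$ whose largest atom has mass less than $2^{-n}$. It is open, since weak and total variation convergence agree on $P(\mathbb Z)$.

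Suppose $b=\{n:\mu_{(n)}\in Q_n\}\in\mathcal U$, and fix $t\in\mathbb Z^\omega$. If $x\in A+t$, then $a(x-t)\cap b\in\mathcal U$. So $x_n\in\{t_n,t_n+1\}$ for infinitely many $n\in b$. By the Borel–Cantelli lemma, $\mu(A+t)=0$. Thus $\mu\in T(A)$, and Lemma 8 shows that $T(A)$ is nonmeager. In particular, $A$ is Haar null.

**$T(A)$ is not comeager.** Now let $Q_n$ be the open set of measures having an atom of mass greater than $1-2^{-n-2}$. Suppose $b=\{n:\mu_{(n)}\in Q_n\}\in\mathcal U$, and choose $y$ with $(b,y)\in C$.

For $n\in b$, let $m_n$ be the large atom of $\mu_{(n)}$. Choose $t_n$ so that $(m_n-t_n)_{n\in b}$, listed in order, is $y$. For $n\notin b$, choose $t_n$ with $\mu_{(n)}(\{t_n,t_n+1\})<2^{-n-2}$.

Outside a set of $\mu$-measure at most $\sum_n2^{-n-2}=1/2$, we have $a(x-t)=b$ and $y(x-t)=y$. Hence $\mu(A+t)\ge1/2$. By Lemma 8, the complement of $T(A)$ is nonmeager. ∎
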